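\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\SPS}{\Sigma\Pi\Sigma}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\spn}{sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of reconstruction for depth-3, top fan-in two circuits in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sinha proved that, over a field of characteristic zero, a sum of two products of affine forms can be reconstructed from blackbox access in randomized polynomial time, provided its simple rank exceeds a constant. We give a short proof of this theorem, with the explicit constant $62$.

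The algorithm expands the polynomial around a subspace of codimension two on which both products vanish. It then separates the two products one order at a time by solving linear systems. The only incidence theorem in the analysis is Kelly's form of the Sylvester--Gallai theorem. We use no quantitative Sylvester--Gallai theorem, no rank bound for depth-3 identities, no Brill equations and no uniqueness theorem.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The reconstruction problem asks for a small arithmetic circuit computing a polynomial that is available only through evaluations. For a single product of affine forms, this is polynomial factorization. The next case is a sum of two products, called a $\SPS(2)$ circuit. After taking out the common factors, such a circuit reads
\[
 f=G\,(T_0+T_1),\qquad \gcd(T_0,T_1)=1,
\]
where $G,T_0,T_1$ are products of affine forms. Its \emph{gates} are $P_0=GT_0$ and $P_1=GT_1$. Its \emph{simple rank} is the dimension of the span of the non-constant affine factors of $T_0T_1$. We give a new proof of the main theorem of Sinha \cite{Sin16}.

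\begin{theorem}[$\SPS(2)$ Reconstruction Theorem]\label{thm:main}
Let $\F$ have characteristic zero. Let $f=G(T_0+T_1)\in\F[x_1,\dots,x_n]$ be as above, with degree $d$ and simple rank at least $62$. Given $n$, $d$ and blackbox access to $f$, a randomized algorithm finds a $\SPS(2)$ circuit for $f$ in time $\mathrm{poly}(n,d)$, with high probability. More precisely, it returns a list of $\SPS(2)$ circuits for $f$, one of which has the gates $GT_0$ and $GT_1$.
\end{theorem}

The rank hypothesis is weaker than the one in \cite{Sin16}.\footnote{There the simple rank must exceed $C_{57}+29$, where $C_{57}$ bounds the dimension of every $\delta$-$SG_{57}$ configuration. Any $57$ independent points form such a configuration, so that threshold is at least $85$.} Time counts field operations, queries, and calls to a routine that finds the roots in $\F$ of a univariate polynomial. Such a routine is needed even to factor $G$, and \cite{Sin16} relies on one through polynomial factorization. Bit complexity over $\Q$ is treated in Subsection~\ref{sec:time}.

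Beyond interpolation and the Schwartz--Zippel lemma, the proof uses two classical results. One is Kelly's theorem (Theorem~\ref{thm:kelly}). The other is that polynomial systems with a constant number of unknowns and finitely many solutions can be solved in polynomial time (Fact~\ref{fact:solve}).

\subsection{Previous Work and Connections}

Shpilka \cite{Shp09} reconstructed $\SPS(2)$ circuits over small finite fields in quasipolynomial time, and Karnin and Shpilka \cite{KS09} treated constant top fan-in. The proof of Theorem~\ref{thm:main} in \cite{Sin16} finds candidate factors with Brill's equations and rank bounds for identities. It then distinguishes three cases. In the hardest, it recovers the factors of a gate a few at a time by gluing projections, which are chosen using the quantitative Sylvester--Gallai theorems for higher dimensional flats \cite{BDWY11,DSW14}.

Later, Sinha \cite{Sin22} gave a polynomial time algorithm over finite fields for simple rank $\Omega(\log^3d)$. Saraf and Shringi \cite{SS25} handled top fan-in three, and Saraf, Shringi and Varadarajan \cite{SSV25} handled every constant top fan-in, both in quasipolynomial time. These results do not imply Theorem~\ref{thm:main}, and we know of no earlier proof of it other than the original.

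We borrow the following ideas.
\begin{itemize}
\item Restricting to a random subspace and lifting back is the plan of \cite{Shp09,Sin16}.
\item Finding candidates through the codimension-two subspaces on which the non-linear part of $f$ vanishes is due to \cite{Sin22}, as is the finiteness of that family. We include a proof of what we need.
\item Applying Kelly's theorem modulo a large subspace, and then studying the two resulting classes, comes from Geelen and Kroeker \cite{GK22}.
\item Passing between products and power sums by Newton's identities or logarithms is a familiar tool for depth-3 circuits \cite{SW01,Kum18,DDS21}. Working order by order is modelled on Hensel lifting.
\end{itemize}
What we add is Lemmas~\ref{lem:rigid}, \ref{lem:good} and~\ref{lem:lift}. They replace both the case analysis and the gluing.

\subsection{Depth 3 Arithmetic Circuits}

A $\SPS(2)$ circuit is \emph{homogeneous} of degree $d$ if each gate is a product of exactly $d$ linear forms. By the next remark, we may assume this throughout.

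\begin{remark}\label{rem:hom}
In Theorem~\ref{thm:main} both gates have degree at most $2d$. This is clear unless $\deg T_0=\deg T_1=M$ exceeds $e=\deg(T_0+T_1)$. In that case, since the simple rank exceeds $4$, one of the $T_i$, say $T_0$, has two non-parallel factors. On the hyperplane defined by either of them, $T_1$ is nonzero and has degree at most $e$. So at least $M-e$ factors of $T_1$ are parallel to each. Hence $2(M-e)\le M$, that is, $M\le 2e$.

It follows that $x_0^{2d}f(x_1/x_0,\dots,x_n/x_0)$ has a homogeneous circuit of degree $2d$ and no smaller simple rank. We can evaluate this polynomial, using interpolation in $x_0$ when $x_0=0$. Setting $x_0=1$ gives back the original circuit.
\end{remark}

\subsection{Notation}

Let $V$ be the space of linear forms. A \emph{point} is a nonzero form up to scaling, and a \emph{line} is a two-dimensional subspace of $V$. For a set $S$ of points, $\spn(S)$ is its span and $\dim S$ is the dimension of that span. Two points outside a subspace $W$ are \emph{congruent modulo $W$} if their images in $V/W$ are proportional.

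Given a nonzero rational function $R$ and a point $\ell$, write $R=\ell^mR'$, where $\ell$ divides neither the numerator nor the denominator of $R'$. We call $\ell$ a \emph{zero} of $R$ if $m>0$ and a \emph{pole} if $m<0$. The \emph{projection of $R$ from $\ell$} is
\[
 \pi_\ell R=R'|_{\ell=0}.
\]
It is a nonzero rational function in the forms of $V/\ell$, and it is multiplicative in $R$. Projections are always taken up to a nonzero scalar.

\begin{definition}[Split function]
A rational function is \emph{split} if it equals $c\prod_{\ell\in S}\ell^{m_\ell}$, where $c\neq0$, $S$ is a finite set of points, and the $m_\ell$ are nonzero integers. Its \emph{support} is $S$ and its \emph{rank} is $\dim S$.
\end{definition}

Thus the simple rank of a circuit is $\rk(P_0/P_1)$. A split function $\phi=c\prod\ell^{m_\ell}$ can be projected from any subspace $W$:
\[
 \pi_W\phi=\prod_{\ell\in S\setminus W}(\ell\bmod W)^{m_\ell}.
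\]
The exponents of congruent points add, and they may cancel. If $\ell\in W$, we can project in two steps, first from $\ell$ and then from $W/\ell$. We write this as $\pi_W\phi=\pi_W\pi_\ell\phi$.

\begin{definition}[Reciprocal sum]
A \emph{reciprocal sum} is a nonzero function $\sum_t c_t\ell_t^{-j}$, where the $c_t$ are scalars, the $\ell_t$ are nonzero linear forms, and the integer $j\ge0$ is the same in all terms.
\end{definition}

For $j\ge1$, the functions $\ell^{-j}$ of distinct points are linearly independent, since they have different poles.

\subsection{Summary of Technical Ideas}

Take a line $\Lambda$ spanned by a factor of $T_0$ and a factor of $T_1$, and expand $f=P_0+P_1$ in powers of the forms in $\Lambda$. The projections $Q_i=\pi_\Lambda P_i$ can be guessed from a short list. By Newton's identities, each term in the expansion of $P_i$ is determined by the earlier terms, up to $Q_i$ times reciprocal sums. The corresponding term of $f$ then gives a linear system for these sums.

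The system has a unique solution unless $Q_0/Q_1$ is a quotient of two reciprocal sums. We show that a split quotient of this kind has rank at most $13$, while for some $\Lambda$ the rank of $Q_0/Q_1$ is at least $14$. Both statements follow from one consequence of Kelly's theorem, Lemma~\ref{lem:half}.

\section{An Illustrative Example}

Suppose that
\[
 f=x_1\prod_t(v_t+u_t)+x_2\prod_t(v'_t+u'_t),
\]
where $u_t,u'_t\in\Lambda=\spn(x_1,x_2)$ and the $v_t,v'_t$ are nonzero forms in the other variables. The part of $f$ of degree one in $x_1,x_2$ reveals $Q_0=\prod v_t$ and $Q_1=\prod v'_t$. The part of degree two is
\[
 x_1Q_0\sum_t\frac{u_t}{v_t}+x_2Q_1\sum_t\frac{u'_t}{v'_t},
\]
which is linear in the unknown forms $u_t,u'_t$. If we can tell the two summands apart, and no two $v_t$ are proportional, we learn every $u_t$. If several $v_t$ are equal, we learn only the sum of their $u_t$, and the parts of higher degree supply the higher power sums.

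The summands cannot always be told apart. For every scalar $c$,
\[
 x_1x_3+x_2x_4=x_1(x_3+cx_2)+x_2(x_4-cx_1).
\]
Here $Q_0/Q_1=x_4^{-1}/x_3^{-1}$ is a quotient of reciprocal sums. The rank hypothesis lets us avoid this obstruction.

\section{Reconstruction for low rank}\label{sec:low}

In this section $r=62$, and $f=P_0+P_1=G(T_0+T_1)$ is a homogeneous circuit of degree $d$ in $r$ variables with simple rank $r$. Polynomials are stored as lists of coefficients.

\begin{theorem}\label{thm:low}
From the coefficients of $f$ one can compute, in time $\mathrm{poly}(d)$, a list of pairs of products of $d$ linear forms that contains $(P_0,P_1)$.
\end{theorem}

\subsection{Rigidity and Good Lines}\label{sec:struct}

\begin{lemma}[Rigidity]\label{lem:rigid}
A split function that is a quotient of two reciprocal sums has rank at most $13$.
\end{lemma}

\begin{definition}[Good line]
A line $\Lambda$ is \emph{good} if it contains a factor of $T_0$ and a factor of $T_1$, and $\pi_\Lambda(P_0/P_1)$ has rank at least $14$.
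\end{definition}

\begin{lemma}\label{lem:good}
There is a good line.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:struct}. Lemma~\ref{lem:rigid} holds in any number of variables.

\subsection{Candidates}

\begin{lemma}\label{lem:cand}
In time $\mathrm{poly}(d)$ one can compute a set $\MC$ of triples that contains $(\Lambda,\pi_\Lambda P_0,\pi_\Lambda P_1)$ for every good line $\Lambda$. The two projections are given in factored form.
\end{lemma}

The proof is in Appendix~\ref{app:cand}.

\subsection{Recovering the Gates from a Good Line}

\begin{lemma}\label{lem:lift}
Given $f$, a good line $\Lambda$, and $Q_i=\pi_\Lambda P_i$ in factored form for $i=0,1$, one can compute $P_0$ and $P_1$ in time $\mathrm{poly}(d)$.
\end{lemma}

\begin{proof}
Change coordinates so that $\Lambda=\spn(x_1,x_2)$ and $Q_i\in\F[x_3,\dots,x_r]$. Let $g^{[k]}$ denote the part of a polynomial $g$ of degree $k$ in $x_1,x_2$. We compute $P_0^{[k]}$ and $P_1^{[k]}$ for $k=0,1,\dots,d$ in turn.

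Fix $i$, and let $v_1,v_2,\dots$ be the linear factors of $Q_i$, repeated according to multiplicity. Then
\[
 P_i=A_i\,Q_i\prod_t\Bigl(1+\frac{u_t}{v_t}\Bigr),
\]
where the $u_t\in\Lambda$ are unknown, and $A_i(x_1,x_2)$ is an unknown nonzero form of known degree $\alpha_i=d-\deg Q_i$. Let $e_j$ and $p_j$ be the $j$th elementary symmetric function and the $j$th power sum of the quotients $u_t/v_t$. Then $P_i^{[k]}=0$ for $k<\alpha_i$, and $P_i^{[\alpha_i+j]}=A_iQ_ie_j$ for $j\ge0$. Newton's identities state that, for $j\ge1$,
\begin{equation}\label{eq:newton}
 j\,e_j=(-1)^{j-1}p_j+\sum_{m=1}^{j-1}(-1)^{m-1}e_{j-m}\,p_m .
\end{equation}

Suppose the parts of degree less than $k$ are known, and put $j=k-\alpha_i$. We compute a function $N_i$ and a spanning set of an $\F$-vector space $U_i$ such that $P_i^{[k]}\in N_i+U_i$. Below, $\mu$ ranges over the monomials of degree $k$ in $x_1,x_2$.
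\begin{itemize}
\item If $j<0$, take $N_i=0$ and $U_i=0$.
\item If $j=0$, take $N_i=0$ and let $U_i$ be spanned by the functions $\mu Q_i$.
\item If $j>0$, let $U_i$ be spanned by the functions $\mu Q_iv_t^{-j}$. It contains $A_iQ_ip_j$. The known parts give $A_iQ_i$ and $e_1,\dots,e_{j-1}$, and hence $p_1,\dots,p_{j-1}$ by \eqref{eq:newton}. Take $N_i$ to be $A_iQ_i/j$ times the sum over $m$ in \eqref{eq:newton}.
\end{itemize}

We claim that $U_0\cap U_1=0$. Otherwise, take a nonzero common element and a monomial $\mu$ that occurs in it. Its coefficient gives $Q_0R_0=Q_1R_1$ for two reciprocal sums $R_0,R_1$. Since $Q_0/Q_1$ has rank at least $14$, this contradicts Lemma~\ref{lem:rigid}.

So there is exactly one way to write
\[
 f^{[k]}-N_0-N_1=E_0+E_1\qquad\text{with }E_0\in U_0,\ E_1\in U_1.
\]
We find it by linear algebra, and then $P_i^{[k]}=N_i+E_i$. After multiplication by $(Q_0Q_1)^d$, every function above is a polynomial of degree $O(d^2)$ in $r$ variables. Thus each step takes time $\mathrm{poly}(d)$.
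\end{proof}

\subsection{The Complete Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
The algorithm has three steps.
\begin{enumerate}
\item Compute the set $\MC$ of Lemma~\ref{lem:cand}.
\item Run the procedure of Lemma~\ref{lem:lift} on each triple in $\MC$. Abandon a run if a step fails or the time bound is exceeded.
\item List each resulting pair whose members both factor into $d$ linear forms. (Factoring is covered by Fact~\ref{fact:solve} and the sentence after it.)
\end{enumerate}
By Lemmas~\ref{lem:good} and~\ref{lem:cand}, some triple meets the hypothesis of Lemma~\ref{lem:lift}. That triple yields $(P_0,P_1)$.
\end{proof}

\section{Reconstruction for arbitrary rank}\label{sec:high}

We now prove Theorem~\ref{thm:main}. By Remark~\ref{rem:hom}, we may take the circuit to be homogeneous of degree $d$. We keep $r=62$.

\subsection{Restriction to a Random Subspace}

Choose an $n\times r$ matrix $\Omega$ with independent uniform entries in $\{1,\dots,N\}$. For a polynomial $g$, write $\tilde g(y)=g(\Omega y)$. Fix $r$ independent factors of $T_0T_1$. We require that these stay independent under $\ell\mapsto\tilde\ell$, and that the same holds for every two non-proportional factors of $P_0P_1$. Each requirement follows from the non-vanishing of a minor, which is a nonzero polynomial in $\Omega$ of degree $r$ or $2$. By the Schwartz--Zippel lemma, they all hold except with probability at most $(r+4d^2)/N$.

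Assume they hold. Then $\tilde f=\tilde P_0+\tilde P_1$ has simple rank $r$. We interpolate $\tilde f$ and apply Theorem~\ref{thm:low} to get a list containing $(\tilde P_0,\tilde P_1)$.

\subsection{Lifting from the Random Subspace}

Write $\tilde P_i=c_i\prod_t\lambda_{it}^{m_{it}}$, where for each $i$ the forms $\lambda_{it}$ are pairwise non-proportional. Distinct factors of $P_i$ have stayed distinct. Hence $P_i=c_i\prod_t\ell_{it}^{m_{it}}$ for some forms $\ell_{it}$ with $\tilde\ell_{it}=\lambda_{it}$.

Fix $k\le n$, and let $\xi_{it}$ be the coefficient of $x_k$ in $\ell_{it}$. The product rule gives
\begin{equation}\label{eq:derivative}
 \frac{\partial f}{\partial x_k}(\Omega y)
 =\tilde P_0\sum_t\frac{m_{0t}\,\xi_{0t}}{\lambda_{0t}}
 +\tilde P_1\sum_t\frac{m_{1t}\,\xi_{1t}}{\lambda_{1t}} .
\end{equation}
We obtain the left side by interpolating the $(r+1)$-variate polynomial $f(\Omega y+z\mathbf e_k)$, where $\mathbf e_k$ is the $k$th unit vector. So \eqref{eq:derivative} is an explicit linear system in the $\xi_{it}$.

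Its solution is unique. Indeed, the difference of two distinct solutions would give $\tilde P_0R_0+\tilde P_1R_1=0$ for two reciprocal sums $R_0,R_1$. This contradicts Lemma~\ref{lem:rigid}, because $\tilde P_0/\tilde P_1$ has rank $62$. Solving \eqref{eq:derivative} for each $k$ therefore recovers every $\ell_{it}$.

We attempt this lifting on every pair in the list, and drop a pair if one of its systems has no unique solution. We compare each resulting circuit with $f$ at a random point of $\{1,\dots,N\}^n$, and return those that agree. The true circuit is returned. Each incorrect one passes with probability at most $d/N$.

\subsection{Time Complexity}\label{sec:time}

There are $\mathrm{poly}(d)$ pairs, and each needs $n$ linear systems of size $\mathrm{poly}(d)$. The total time is $\mathrm{poly}(n,d)$, and $N=\mathrm{poly}(d)/\varepsilon$ makes the failure probability at most $\varepsilon$. This proves Theorem~\ref{thm:main}.\qed

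\begin{remark}
Over $\Q$, a circuit for $f$ is found with a number of bit operations polynomial in $n$, $d$ and the bit length of the hidden circuit. Root finding takes polynomial time \cite{LLL82}. Apart from the loop in Lemma~\ref{lem:lift}, the algorithm has a constant number of stages of interpolation, linear algebra and root finding. On a correct triple, that loop carries forward only $P_i^{[k]}$, $e_j$ and $p_j$. These are explicit expressions in the true factors, so they have polynomial bit length. It suffices to process the triples in parallel and stop at the first circuit that passes the test.
\end{remark}

\section{Conclusion and Future Work}

Once a good line and its two projections are known, reconstruction reduces to linear algebra and factoring. We end with one consequence and two questions.
\begin{itemize}
\item \textbf{Derandomization.} Sinha \cite{Sin16} asked for a deterministic algorithm. Two known tools remove our two uses of randomness. First, the matrix $\Omega=(\beta^{kj})_{k,j}$ preserves the independence of a given set of at most $r$ forms for all but $nr^2$ values of $\beta$ (\cite{GR08}; see \cite[Lemma 7]{SS12}). So it suffices to try $O(nd^2)$ values. Second, our final test is an identity test for a sum of four products of linear forms, which has a deterministic $\mathrm{poly}(n,d)$ time blackbox algorithm \cite[Theorem 1]{SS12}.
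\item \textbf{Lower ranks.} We have not optimized the constants $13$ and $62$. What is the best constant in Lemma~\ref{lem:rigid}?
\item \textbf{Larger top fan-in.} For $k$ gates, the same lifting leads to relations $\sum_{i}Q_iR_i=0$ with $k$ reciprocal sums. Can such relations be controlled well enough to give polynomial time reconstruction?
\end{itemize}

\appendix

\section{Tools from Incidence Geometry}\label{app:inc}

\begin{theorem}[Kelly \cite{Kel86}]\label{thm:kelly}
Let $S$ be a finite set of points in a vector space over a field of characteristic zero. If $\dim S\ge4$, then some line contains exactly two points of $S$.
\end{theorem}

Here points and lines are subspaces of dimension one and two, as in the rest of the paper. Kelly proved this over $\C$, and \cite{EPS06} gives an elementary proof. The general case follows because the coordinates of $S$ generate a field that embeds in $\C$. Over $\Q$ or $\R$, the ordinary Sylvester--Gallai theorem is enough.

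A projection can make most of a split function cancel. The next lemma finds a point from which about half of the rank survives.

\begin{lemma}\label{lem:half}
Let $\phi$ be a split function with support $S$ and rank $r$. Let $W$ be a subspace of dimension at most $r-4$, spanned by points of $S$ and at most $w$ other points. Let $Y$ be a set of points such that every point of $S\setminus W$ is congruent modulo $W$ to a point of $Y$. Then some $y\in Y$ satisfies
\[
 \rk(\pi_y\phi)\ \ge\ \frac{r-w-3}{2}.
\]
\end{lemma}

\begin{proof}
Add points of $S$ to $W$ until $\dim W=r-4$. This preserves the hypotheses. The image of $S\setminus W$ in $V/W$ spans at least four dimensions, so by Theorem~\ref{thm:kelly} some line of $V/W$ contains exactly two of its points. Write these two points as $W_1/W$ and $W_2/W$, and let $E_i=S\cap(W_i\setminus W)$. Then $W_1\cap W_2=W$, and every point of $S$ in $W_1+W_2$ lies in $E_1$ or in $W_2$. Number the two classes so that $\dim E_1\le\dim E_2$.

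By hypothesis there is a $y\in Y$ in $W_1\setminus W$. Let $\rho=\rk(\pi_y\phi)$. Since $y\notin W_2$, reduction modulo $y$ is injective on $W_2$.

Let $s\in S\cap W_2$. The line through $y$ and $s$ lies in $W_1+W_2$ and meets $W_2$ only in $s$. So every other point of $S$ on this line lies in $E_1$. Hence $s$ is congruent modulo $y$ to a point of $E_1$, or else nothing cancels $s$ and its image lies in the support of $\pi_y\phi$. For $s\in E_2$ the first alternative is impossible, since $s\notin W_1$. Therefore
\[
 \rho\ge\dim E_2\ge\dim E_1
 \qquad\text{and}\qquad
 \rho+\dim E_1\ge\dim(S\cap W_2)\ge(r-4-w)+1 .
\]
Together these give $2\rho\ge r-w-3$.
\end{proof}

\section{Proofs from Subsection~\ref{sec:struct}}\label{app:struct}

\begin{claim}\label{cl:recip}
Let $R$ be a reciprocal sum.
\begin{enumerate}
\item For every point $\ell$, the projection $\pi_\ell R$ is a reciprocal sum. If $\ell$ is a pole of $R$, it is constant.
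\item If $p$ is a pole of $R$, then every zero of $R$ is congruent modulo $p$ to a pole of $R$.
\end{enumerate}
\end{claim}

\begin{proof}
Both parts are trivial for constant $R$. Otherwise $R=\sum_tc_t\ell_t^{-j}$, where $j\ge1$ and the $\ell_t$ are the distinct poles.

(1) If $\ell=\ell_t$, then $\pi_\ell R=c_t$. If $\ell$ is not a pole, write $\ell_t=v_t+\gamma_t\ell$ with $v_t\neq0$ in a fixed complement of $\ell$, and expand $R$ as a power series in $\ell$. The coefficient of $\ell^k$ is $\binom{-j}{k}\sum_tc_t\gamma_t^kv_t^{-j-k}$, and $\pi_\ell R$ is the first nonzero coefficient.

(2) Let $z$ be a zero. Then $\sum_tc_t(\ell_t\bmod z)^{-j}=0$. The term of $p$ must cancel, so another pole $p'$ is congruent to $p$ modulo $z$. Thus $z,p,p'$ are distinct points of one line, and $z$ is congruent to $p'$ modulo $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
We first show that a reciprocal sum $R$ that is itself split has rank at most $4$. Suppose its rank is at least $5$. Let $Y$ be its set of poles, and let $W$ be spanned by one of them. By Claim~\ref{cl:recip}(2), Lemma~\ref{lem:half} applies with $w=0$. It gives a pole $y$ with $\rk(\pi_yR)\ge1$, contradicting Claim~\ref{cl:recip}(1).

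Now let $R_0,R_1$ be reciprocal sums, and suppose that $\phi=R_1/R_0$ is split of rank at least $14$. Let $Y$ consist of the poles of $R_0$ and the poles of $R_1$. Let $W$ be spanned by one pole of each non-constant $R_i$. Every point in the support of $\phi$ is a zero or a pole of some $R_i$. So by Claim~\ref{cl:recip}(2), Lemma~\ref{lem:half} applies with $w=2$. It gives $y\in Y$ with $\rk(\pi_y\phi)\ge9/2$.

Replacing $\phi$ by $1/\phi$ if necessary, assume that $y$ is a pole of $R_0$. By Claim~\ref{cl:recip}(1), $\pi_yR_0$ is constant, and so $\pi_y\phi=\pi_yR_1$ is a split reciprocal sum. Its rank is at most $4$ by the first paragraph, a contradiction.
\end{proof}

\begin{claim}\label{cl:zero}
Let $\phi$ be a split function of rank $r\ge6$ that has a zero. Then some zero $a$ of $\phi$ satisfies $\rk(\pi_a\phi)\ge(r-3)/2$.
\end{claim}

\begin{proof}
Let $S$ be the support of $\phi$, and let $a_0$ be any zero. We are done unless $\rk(\pi_{a_0}\phi)\le(r-4)/2$. In that case, let $W$ be spanned by $a_0$ and the points of $S$ whose images lie in the support of $\pi_{a_0}\phi$. Then $\dim W\le(r-2)/2\le r-4$.

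For $s\in S\setminus W$, the exponents of the points of $S$ congruent to $s$ modulo $a_0$ sum to zero. So one of these points is a zero of $\phi$, and it is congruent to $s$ modulo $W$. Now apply Lemma~\ref{lem:half} with $w=0$ and with $Y$ the set of zeros of $\phi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
The function $\phi=P_0/P_1=T_0/T_1$ has rank $62$ and degree $0$, so it has a zero. By Claim~\ref{cl:zero}, some factor $a$ of $T_0$ satisfies $\rk(\pi_a\phi)\ge30$. The projection removed a positive power of $a$, so $\pi_a\phi$ has negative degree and therefore has a pole. Claim~\ref{cl:zero}, applied to $1/\pi_a\phi$, gives a pole $\bar b$ of $\pi_a\phi$ with $\rk(\pi_{\bar b}\pi_a\phi)\ge14$. This pole is the image of a factor $b$ of $T_1$, and the line $\spn(a,b)$ is good.
\end{proof}

\section{The Set \texorpdfstring{$\MC$}{C} of Candidates}\label{app:cand}

\begin{fact}\label{fact:solve}
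Fix $m$. Suppose that $\mathrm{poly}(d)$ polynomials over $\F$, in $m$ unknowns and of degree at most $d$, have finitely many common zeros over the algebraic closure $\overline\F$. Then their common zeros in $\F^m$ can be listed in time $\mathrm{poly}(d)$.
\end{fact}

In particular, we can find the linear factors of a nonzero form in $r$ variables, by solving for the coefficients of a hyperplane on which it vanishes. Fact~\ref{fact:solve} is standard. By B\'ezout's inequality and the effective Nullstellensatz \cite{Kol88}, for each unknown there is a nonzero polynomial in that unknown alone that is a combination of the given polynomials with multipliers of degree $\mathrm{poly}(d)$. One finds these univariate polynomials by linear algebra and tests all tuples of their roots.

We return to the setting of Section~\ref{sec:low}. Write $f=Kh$, where $K$ is a product of linear forms and $h$ has no linear factor over $\F$. Then $G$ divides $K$, and $T_0+T_1=(K/G)\,h$. Call a line $\Lambda$ an \emph{$h$-line} if $h\equiv0$ modulo the forms in $\Lambda$.

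\begin{claim}[cf.\ {\cite[Proposition 1]{Sin22}}]\label{cl:finite}
There are finitely many $h$-lines over $\overline\F$.
\end{claim}

\begin{proof}
Let $S$ be the set of factors of $T_0T_1$. Let $Z$ consist of $S$ and all points of the form $L\cap(L'+L'')$, where each of $L,L',L''$ is a line spanned by two points of $S$. The set $Z$ is finite and its points are defined over $\F$. For $z\in Z$ the polynomial $h|_{z=0}$ is therefore nonzero. The $h$-lines through $z$ correspond to its linear factors over $\overline\F$, so they are finite in number. It remains to show that every $h$-line $\Lambda$ contains a point of $Z$.

We may assume that $\Lambda$ contains no point of $S$. Then $T_0\equiv-T_1\not\equiv0$ modulo $\Lambda$. By unique factorization, each $s\in S$ is congruent modulo $\Lambda$ to a factor $s'$ of the other $T_i$. The line $L_s=\spn(s,s')$ meets $\Lambda$ in a point $z_s$. Since $\dim\Lambda=2$, we can choose $s_1,s_2$ so that every $z_s$ lies in $\spn(z_{s_1},z_{s_2})\subseteq L_{s_1}+L_{s_2}$. As $\dim S>4$, some $s\in S$ lies outside $L_{s_1}+L_{s_2}$. For this $s$ we have $z_s=L_s\cap(L_{s_1}+L_{s_2})\in Z$.
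\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cand}]
Compute $K$ and $h$. Every line has, for some $i<j$, a unique basis of the form
\[
 x_i-\sum_{k\neq i,j}\beta_kx_k,\qquad x_j-\sum_{k\ne i,j}\gamma_kx_k .
\]
Substituting for $x_i$ and $x_j$ in $h$, and setting all coefficients to zero, gives a system in the $2(r-2)$ unknowns $\beta_k,\gamma_k$. By Claim~\ref{cl:finite} and Fact~\ref{fact:solve}, we can thus list the $h$-lines over $\F$ in time $\mathrm{poly}(d)$.

For each listed line $\Lambda$, form a set $\mathcal D_\Lambda$ consisting of
\begin{itemize}
\item the polynomial $\pi_\Lambda K$, and
\item the polynomials $\pi_\Lambda\pi_cf$, where $c$ is a point at which $\Lambda$ meets another listed line and $\pi_cf$ is split.
\end{itemize}
Let $\MC$ be the set of triples $(\Lambda,Q_0,Q_1)$ with $Q_0,Q_1\in\mathcal D_\Lambda$. It is computed in time $\mathrm{poly}(d)$.

Let $\Lambda$ be a good line. Then $T_0+T_1\equiv0$ modulo $\Lambda$. If a linear factor $\ell$ of $T_0+T_1$ lay in $\Lambda$, then $T_0/T_1$ would equal $-1$ on $\ell=0$, and $\pi_\Lambda(T_0/T_1)$ would be constant. This is false, so $K/G\not\equiv0$ modulo $\Lambda$. Hence $\Lambda$ is an $h$-line, and it is listed.

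Let $a\in\Lambda$ be a factor of $T_0$. Then
\[
 \pi_aP_1=\pi_af=\pi_aK\cdot h|_{a=0},
\]
so $\pi_af$ and $h|_{a=0}$ are split. If every linear factor of $h|_{a=0}$ lies in $\Lambda/a$, then $\pi_\Lambda P_1=\pi_\Lambda K$. Otherwise $a$ lies on a second $h$-line over $\F$, and $\pi_\Lambda P_1=\pi_\Lambda\pi_af$. Either way $\pi_\Lambda P_1\in\mathcal D_\Lambda$. By symmetry, $\pi_\Lambda P_0\in\mathcal D_\Lambda$ as well.
\end{proof}

\end{document}
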